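\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[The critical exponent for mixed Laplacians]{The critical exponent of the Lane--Emden equation for mixed local and nonlocal Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
\sum_{i=1}^m c_i(-\Delta)^{s_i}u=u^p\quad\text{in }\R^n,
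\]
where $n\ge3$, $m\ge2$, $c_i>0$, $0<s_1<\dots<s_m\le1$ and $p>1$. We prove that it has a positive solution if and only if $p>\frac{n+2s_1}{n-2s_1}$. No symmetry, boundedness, decay or finite energy is assumed. This proves a conjecture of Barrios, Del Pezzo and Quaas, and also settles the endpoint and the supercritical range. For $-\Delta+(-\Delta)^s$ we then show that the ground states concentrate as $p\uparrow\frac{n+2}{n-2}$, and we find the exact rate for all $n\ge3$ and $s\in(0,1)$. Two new rates appear in dimension three.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find all the exponents $p>1$ for which the Lane--Emden equation
\begin{equation}\label{eq}
\LL u\coloneqq\sum_{i=1}^m c_i(-\Delta)^{s_i}u=u^p\quad\text{in }\R^n
\end{equation}
has a positive solution. We assume throughout that
\[
n\ge3,\qquad m\ge2,\qquad 0<s_1<\dots<s_m\le1,\qquad c_1,\dots,c_m>0,
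\]
and $(-\Delta)^\kappa$ has Fourier symbol $|\xi|^{2\kappa}$. The model case is the mixed local and nonlocal operator $-\Delta+(-\Delta)^s$. We write $p_\kappa\coloneqq\frac{n+2\kappa}{n-2\kappa}$ and $\jp x\coloneqq(1+|x|^2)^{1/2}$.

A \emph{positive solution} of \eqref{eq} is a nonnegative, nontrivial $u\in L^\infty_{\rm loc}(\R^n)$ such that $\int u\jp x^{-n-2s_1}dx<\infty$ and
\begin{equation}\label{weak}
\int_{\R^n}u\,\LL\varphi\,dx=\int_{\R^n}u^p\varphi\,dx\qquad\forall\varphi\in C_c^\infty(\R^n).
\end{equation}
The weighted integrability is just the condition under which $(-\Delta)^{s_1}u$ is defined. We shall see that such solutions are smooth and strictly positive.

\medskip

For a single operator $(-\Delta)^\kappa$, the threshold for existence in $\R^n$ is the Sobolev exponent $p_\kappa$, see \cite{GS,CLO,Li}. Sums of operators were considered by Barrios, Del Pezzo and Quaas \cite{BDQ}. They found finite-energy solutions of \eqref{eq} for $p_{s_1}<p<p_{s_m}$, and they conjectured that there is no positive solution for $1<p<p_{s_1}$. The Pohozaev identity confirms this only for solutions with enough decay.

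Without decay, the nonexistence results known to us stop at the Serrin exponent $\frac n{n-2s_1}<p_{s_1}$. Guo, Li and Xie \cite{GLX} showed that $-\Delta u+(-\Delta)^su\ge u^p$ has positive solutions exactly when $p>\frac n{n-2s}$. Del Pezzo, Pichucho and Quaas \cite{DPQ} obtained the analogous threshold for general sums, including quasilinear ones. In particular, arguments that apply to supersolutions cannot go further.

\subsection*{The critical exponent}
Our main result proves the conjecture and includes the endpoint.

\begin{theorem}\label{thm:liouville}
If $1<p\le p_{s_1}$, then \eqref{eq} has no positive solution.
\end{theorem}

For every larger exponent there is a continuum of solutions. They differ from those of \cite{BDQ}, which have finite energy.

\begin{theorem}\label{thm:exist}
Let $p>p_{s_1}$. There is $a_*\in(0,\infty]$, with $a_*=\infty$ if $p\ge p_{s_m}$, such that for every $a\in(0,a_*)$ equation \eqref{eq} has a positive, radial, nonincreasing solution with
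\[
u(0)=a,\qquad u(x)\le C\jp x^{-\frac{2s_1}{p-1}},\qquad \int_{\R^n}u^{p+1}dx=\infty .
\]
\end{theorem}

\begin{corollary}
Equation \eqref{eq} has a positive solution if and only if $p>\frac{n+2s_1}{n-2s_1}$.
\end{corollary}

Thus the critical exponent is that of the operator of lowest order. In contrast with the case of a single operator, it belongs to the nonexistence range.

\medskip

The Kelvin transform does not preserve $\LL$. Instead of moving spheres, we decompose the superlevel sets of the source $u^p$ into intervals and compare these intervals in pairs. This idea comes from OpenAI's proof of the H\'enon--Lane--Emden conjecture \cite{OAI}, which Mei and Wei \cite{MW} adapted to Riesz kernels. So does the observation that long intervals occur in few directions. The use of midpoints is also familiar from continuous Steiner symmetrization \cite{Brock,CHVY}.

The arguments of \cite{OAI,MW} concern homogeneous kernels and strictly subcritical exponents, and they end with a scaling argument. Here we take the intervals along rays, in the variable $\log|x-x_0|$. The failure of homogeneity of the Green function then produces a positive definite quadratic form, which plays the role of subcriticality and survives at $p=p_{s_1}$. It also produces an error, which we control by choosing the center and a radius at random. This requires a pointwise bound on $u$. At $p=p_{s_1}$ we obtain that bound by showing that a solution cannot contain wide bubbles of $(-\Delta)^{s_1}$.

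\subsection*{Concentrating solutions}
Let $s\in(0,1)$ and consider
\begin{equation}\label{eq:eps}
-\Delta u+(-\Delta)^su=n(n-2)u^{p_\varepsilon}\quad\text{in }\R^n,\qquad p_\varepsilon\coloneqq\tfrac{n+2}{n-2}-\varepsilon .
\end{equation}
Put $2^*=\frac{2n}{n-2}$, $[u]_\kappa=\|(-\Delta)^{\kappa/2}u\|_{L^2}$ and $U(x)=\jp x^{2-n}$. For $n\ge5$ and $n>6-4s$, \cite[Theorem 1.2]{BDQ} constructs solutions of \eqref{eq:eps} which concentrate with profile $U$. We remove both restrictions and treat all ground states. A \emph{ground state} is a positive, radial, nonincreasing weak solution which is a multiple of a minimizer of
\[
S_\varepsilon\coloneqq\inf\big\{\|\nabla u\|_{L^2}^2+[u]_s^2\colon u\in L^{2^*}(\R^n),\ \|u\|_{L^{p_\varepsilon+1}}=1\big\}.
\]
Ground states exist whenever $p_s<p_\varepsilon<p_1$, by \cite[Theorem 1.1]{BDQ}.

\begin{theorem}\label{thm:conc}
Let $n\ge3$ and $s\in(0,1)$, and let $u_\varepsilon$ be any ground state of \eqref{eq:eps}. Set
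\[
\delta_\varepsilon\coloneqq u_\varepsilon(0)^{-\frac{p_\varepsilon-1}2},\qquad z_\varepsilon(x)\coloneqq\frac{u_\varepsilon(\delta_\varepsilon x)}{u_\varepsilon(0)} .
\]
As $\varepsilon\to0$ we have $\delta_\varepsilon\to0$, $z_\varepsilon\le CU$ and $\nabla z_\varepsilon\to\nabla U$ in $L^2(\R^n)$. Moreover
\begin{align*}
\frac{\delta_\varepsilon^{2(1-s)}}{\varepsilon}&\to\frac{(n-2)^3}{4(1-s)}\frac{\int U^{2^*}dx}{[U]_s^2}&&\text{if }n\ge4,\text{ or }n=3\text{ and }s>\tfrac12,\\
\frac{\delta_\varepsilon|\log\delta_\varepsilon|}{\varepsilon}&\to\frac{\pi^2}{64}&&\text{if }n=3\text{ and }s=\tfrac12,\\
\frac{\delta_\varepsilon}{\varepsilon}&\to\frac{\pi(1-s)}{32}\sin\frac{\pi}{2-2s}&&\text{if }n=3\text{ and }s<\tfrac12 .
\end{align*}
\end{theorem}

\begin{remark}
The first constant is the one found in \cite{BDQ}. In the other two cases $[U]_s=\infty$, which is the obstruction pointed out there. The reduction in \cite{BDQ} also bounds the remainder by $C\varepsilon$, and we do not claim such a bound. Our proof reads the rate from the Pohozaev identity, as in \cite{Han} for the Laplacian in bounded domains.
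\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:setting} collects estimates for the Green function and for arbitrary solutions. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}, Theorem~\ref{thm:liouville} in Section~\ref{sec:non}, and Theorem~\ref{thm:conc} in Section~\ref{sec:conc}.

\section{Problem setting and notation}\label{sec:setting}

From now on $s\coloneqq s_1$ and
\[
\alpha\coloneqq\frac{2s}{p-1},\qquad\beta\coloneqq n-2s,\qquad q\coloneqq\frac{n+2s}2,\qquad\Psi(r)\coloneqq\sum_{i=1}^mc_ir^{2s_i}.
\]
We fix $\gamma\in(0,2s)$ with $\gamma\le2(s_2-s)$. Multiplying $\LL$ by a positive constant amounts to multiplying $u$ by a constant, so we may assume $c_1=1$. We use $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$, and $\mathcal R_\kappa(x)=c|x|^{2\kappa-n}$ is the kernel with symbol $|\xi|^{-2\kappa}$.

\subsection{The Green function}
Let $G$ be the kernel with symbol $1/\Psi(|\xi|)$, and let
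\[
H\coloneqq x\cdot\nabla G+\beta G .
\]

\begin{lemma}\label{lem:G}
The function $G$ is positive, radial, nonincreasing and smooth away from $0$. It satisfies
\begin{equation}\label{G}
G(x)\asymp\frac{|x|^{-n}}{\Psi(1/|x|)}\asymp\min\{|x|^{2s-n},|x|^{2s_m-n}\},\qquad|D^jG(x)|\le C_j|x|^{-j}G(x).
\end{equation}
For $x\ne0$ we have $\mu^{n-2s}G(\mu x)\to\mathcal R_s(x)$ as $\mu\to\infty$, and $\mu^{n-2s_m}G(\mu x)\to c_m^{-1}\mathcal R_{s_m}(x)$ as $\mu\to0$. Finally,
\begin{equation}\label{H}
|H(x)|\le C|x|^{-\beta-\gamma},\qquad\widehat H(\xi)=\frac{\sum_{i\ge2}2(s_i-s)c_i|\xi|^{2s_i}}{\Psi(|\xi|)^2}>0 .
\end{equation}
\end{lemma}

\begin{proof}
By Bochner subordination, the kernel with symbol $e^{-t\Psi}$ is a mixture of centered Gaussians. Integrating in $t$ shows that $G$ is positive, radial and nonincreasing.

We use a standard consequence of the dyadic decomposition: if $0<\nu<n$ and $|D^jb(\xi)|\le C_j|\xi|^{-\nu-j}$ for all $j$, then the kernel of $b$ satisfies $|D^j\check b(x)|\le C_j'|x|^{\nu-n-j}$. It applies to
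\begin{itemize}
\item $1/\Psi$, with $\nu=2s$ and with $\nu=2s_m$;
\item $1/\Psi-|\xi|^{-2s}$, with $\nu=2s-\gamma$;
\item $1/\Psi-c_m^{-1}|\xi|^{-2s_m}$, with $\nu$ slightly larger than $2s_m$.
\end{itemize}
This gives the upper bounds and the two limits. The limits and the positivity of $G$ give the lower bound. Since $x\cdot\nabla+\beta$ annihilates $\mathcal R_s$, the second item also gives the bound on $H$. Lastly, $\widehat H=-(2s+\xi\cdot\nabla)(1/\Psi)$.
\end{proof}

For $g\in L^{2n/(n+2s)}(\R^n)$ we set
\[
\GG(g)\coloneqq\iint G(x-y)g(x)g(y)\,dx\,dy,\qquad\HH(g)\coloneqq\iint H(x-y)g(x)g(y)\,dx\,dy .
\]
These integrals converge absolutely by the Hardy--Littlewood--Sobolev inequality, since $|H|\le CG\le C|x|^{-\beta}$. By density,
\begin{equation}\label{planch}
\GG(g)=(2\pi)^{-n}\int\frac{|\widehat g|^2}{\Psi}\,d\xi,\qquad\HH(g)=(2\pi)^{-n}\int\widehat H\,|\widehat g|^2\,d\xi .
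\end{equation}

\subsection{The integral equation}
Let $\|\varphi\|_{*,\nu}\coloneqq\sum_{j\le2}\sup\jp x^{\nu+j}|D^j\varphi(x)|$. Splitting the singular integral at distance $\jp x/2$ from $x$ gives, for $0<\nu\ne n$ and $\kappa\in(0,1]$,
\begin{equation}\label{test}
|(-\Delta)^\kappa\varphi(x)|\le C\|\varphi\|_{*,\nu}\jp x^{-\min\{\nu,n\}-2\kappa}.
\end{equation}
Multiplication by a cutoff $\chi(x/T)$ is bounded in these norms, uniformly in $T\ge1$.

\begin{lemma}\label{lem:mass}
Let $u$ be a positive solution of \eqref{eq} and $f\coloneqq u^p$. For all $x\in\R^n$ and $R>0$,
\begin{equation}\label{mass}
\begin{gathered}
R^{-n}\int_{B_R(x)}u\le C\Psi(1/R)^{\frac1{p-1}},\qquad R^{-n}\int_{B_R(x)}f\le C\Psi(1/R)^{\frac p{p-1}},\\
\int_{|y-x|>R}G(x-y)f(y)\,dy\le C\Psi(1/R)^{\frac1{p-1}},
\end{gathered}
\end{equation}
with $C$ independent of $u$ and locally bounded in $p$. Identity \eqref{weak} holds for all smooth $\varphi$ with $\|\varphi\|_{*,\beta}<\infty$, and $u=G*f$. Conversely, a bounded positive function with $u=G*u^p$ solves \eqref{eq}.
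\end{lemma}

\begin{proof}
Let $\varphi(y)=\jp{(y-x)/R}^{-n-2s}$. By \eqref{test} and scaling, $|\LL\varphi|\le C\Psi(1/R)\varphi$. We insert increasing cutoffs of $\varphi$ in \eqref{weak} and pass to the limit, obtaining $\int u^p\varphi\le C\Psi(1/R)\int u\varphi<\infty$. H\"older's inequality gives the first two bounds. The third follows from \eqref{G} by summing over dyadic annuli.

Hence $u\jp x^{-n}$ and $f\jp x^{-\beta}$ are integrable. By \eqref{test}, identity \eqref{weak} extends as stated.

Let $\zeta$ be a Schwartz function whose Fourier transform vanishes near $0$. Testing with the Schwartz function $G*\zeta$ gives $\int(u-G*f)\zeta=0$. So $u-G*f$ is a polynomial. By \eqref{mass}, the averages of $u$ and of $G*f$ over $B_R$ tend to $0$ as $R\to\infty$, and the polynomial vanishes.

The converse follows from Fubini's theorem, because $G*\LL\varphi=\varphi$ and $G*|\LL\varphi|\le C\jp x^{-\beta}$ for $\varphi\in C_c^\infty$.
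\end{proof}

We identify $u$ with $G*f>0$. Write $G=\chi G+(1-\chi)G$, where $\chi\in C_c^\infty$ equals $1$ near $0$. By \eqref{G}, every derivative of $((1-\chi)G)*f$ is bounded by a multiple of $u$. Convolution with $\chi G$ gains any order less than $2s$ in the local H\"older scale. So $u$ is H\"older continuous, uniformly in $\R^n$ if it is bounded. Since $u>0$, iteration shows that $u$ is smooth.

\subsection{Rescaled solutions}

\begin{lemma}\label{lem:compact}
Let $u_k$ be positive solutions of \eqref{eq} with exponents $p^{(k)}\to p>1$, and let $y_k\in\R^n$. Assume that either $\mu_k\to\infty$ and $i=1$, or $\mu_k\to0$ and $i=m$. Suppose that the functions
\[
z_k(x)\coloneqq\mu_k^{2s_i/(p^{(k)}-1)}u_k(y_k+\mu_kx)
\]
are locally uniformly bounded and that $z_k(0)=1$. Then a subsequence converges in $C^\infty_{\rm loc}$ to a positive solution of $z=c_i^{-1}\mathcal R_{s_i}*z^p$.
\end{lemma}

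\begin{proof}
We have $z_k=G_k*z_k^{p^{(k)}}$ with $G_k=\mu_k^{n-2s_i}G(\mu_k\cdot)$. Uniformly in $k$, $G_k\le C|x|^{2s_i-n}$ and $|D^jG_k|\le C_j|x|^{-j}G_k$. The argument above therefore gives uniform local H\"older bounds.

In both cases $\mu_k^{2s_i}\Psi(1/(\mu_kR))\le CR^{-2s}$ for $R\ge1$. By \eqref{mass}, the tails of the convolutions are uniformly small. A locally uniform limit thus solves the limit equation by Lemma~\ref{lem:G}, and it is positive since $z(0)=1$. Now $z_k$ is locally bounded below, and the same iteration gives uniform bounds for all derivatives.
\end{proof}

We shall use two known results.

\smallskip
\noindent\textbf{Classification} (\cite{CLO,Li}). \emph{Let $0<\kappa\le1$ and $1<p\le p_\kappa$. If $z$ is positive and continuous and $z=\mathcal R_\kappa*z^p$, then $p=p_\kappa$. Moreover $z$ is obtained from a fixed multiple of $\jp x^{2\kappa-n}$ by a translation and a dilation $z\mapsto t^{(n-2\kappa)/2}z(t\,\cdot)$.}

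\smallskip
\noindent\textbf{Doubling} (\cite[Lemma 5.1]{PQS}). \emph{Let $M>0$ be continuous on $\R^n$, let $\Sigma$ be closed and possibly empty, and assume $M(x)\dist(x,\Sigma)>2k$. Then there is $y\notin\Sigma$ such that $M(y)\ge M(x)$ and $M\le2M(y)$ in $B_{k/M(y)}(y)$.}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We approximate \eqref{eq} by a truncated problem of plasma type (compare \cite{CGHMV}). The following Pohozaev inequality needs no regularity.

\begin{lemma}\label{lem:poho}
Let $0<R\le\infty$ and $c\ge0$. Let $w\ge0$ be continuous, radial and nonincreasing on $\overline{B_R}$. Assume that $f\coloneqq w^p\mathbf 1_{B_R}\in L^{2n/(n+2s)}$ and that $w=(G*f-c)_+$ on $\overline{B_R}$. Then
\begin{equation}\label{poho}
\HH(f)\ge\Big(\beta-\frac{2n}{p+1}\Big)\GG(f),
\end{equation}
with equality if $R=\infty$ and $c=0$.
\end{lemma}

\begin{proof}
We differentiate $\iint_{B_{tr}\times B_{tr'}}G(x-y)$ at $t=1$, once by scaling and once by moving the boundaries. This gives
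\[
\iint_{B_r\times B_{r'}}\big((2n-\beta)G+H\big)(x-y)=n|B_r|\,(G*\mathbf 1_{B_{r'}})(r)+n|B_{r'}|\,(G*\mathbf 1_{B_r})(r').
\]
For $0<\lambda<f(0)$ write $\{f>\lambda\}=B_{r(\lambda)}$. Then $(G*f)(r(\lambda))\ge\lambda^{1/p}+c$, with equality if $r(\lambda)<R$. Taking $r=r(\lambda)$, $r'=r(\lambda')$ and integrating in both levels, we get
\[
(2n-\beta)\GG(f)+\HH(f)\ge2n\Big(\frac p{p+1}\int fw+c\int f\Big).
\]
Since $\GG(f)=\int fw+c\int f$, the right-hand side is at least $\frac{2np}{p+1}\GG(f)$. Both inequalities are equalities if $R=\infty$ and $c=0$.
\end{proof}

\noindent\emph{Step 1: Choice of $a_*$.}
We claim that, for a suitable $a_*$, no function $w$ as in Lemma~\ref{lem:poho} has $w(0)=a\in(0,a_*)$. Put $2\eta\coloneqq\beta-\frac{2n}{p+1}$, which is positive because $p>p_s$.

If $p\ge p_{s_m}$, then $\Psi\widehat H<2(s_m-s)\le2\eta$. By \eqref{planch} this contradicts \eqref{poho} for every $a$.

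In general $\Psi\widehat H\to0$ as $\xi\to0$, so $\widehat H\le\eta/\Psi+C_\eta$. Also $\int f^2\le a^{p-1}\int fw\le a^{p-1}\GG(f)$. Hence $\HH(f)\le(\eta+C_\eta a^{p-1})\GG(f)$, which contradicts \eqref{poho} if $C_\eta a^{p-1}<\eta$.

\medskip
\noindent\emph{Step 2: The truncated problem.}
Fix $a\in(0,a_*)$ and $1<R<\infty$. The continuous, radial, nonincreasing functions $w\colon\overline{B_R}\to[0,a]$ form a closed convex subset of $C(\overline{B_R})$. On this set define
\[
Tw\coloneqq\big(G*f-(G*f)(0)+a\big)_+,\qquad f=w^p\mathbf 1_{B_R}.
\]
The convolution of two nonnegative, radial, nonincreasing functions is again of this type, so $T$ maps the set into itself. It is continuous, and it is compact by the H\"older estimate. Schauder's theorem gives a fixed point $w_R$, and $w_R(0)=a$. By Step 1 we must have $(G*f_R)(0)<a$. Thus
\[
w_R=G*f_R+b_R\quad\text{on }\overline{B_R},\qquad\text{with }b_R>0.
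\]

\noindent\emph{Step 3: Passing to the limit.}
For $1\le|x|\le R$, monotonicity and \eqref{G} give
\[
w_R(x)\ge w_R(x)^p\int_{B_{|x|}}G(x-y)\,dy\ge c|x|^{2s}w_R(x)^p .
\]
So $w_R\le C\jp x^{-\alpha}$ uniformly in $R$, and in particular $b_R\le CR^{-\alpha}$. Since $\alpha p>2s$, the Arzel\`a--Ascoli theorem and dominated convergence give a limit $u=G*u^p$ with $u(0)=a$. It solves \eqref{eq} by Lemma~\ref{lem:mass}.

If $\int u^{p+1}<\infty$, then $u^p\in L^{(p+1)/p}\cap L^\infty\subset L^{2n/(n+2s)}$. This is excluded by Step 1 with $R=\infty$. \qed

\section{Nonexistence}\label{sec:non}

In this section $1<p\le p_s$, $u$ is a positive solution of \eqref{eq}, and $f=u^p$. The assumption on $p$ gives
\begin{equation}\label{expo}
\alpha\ge\frac\beta2,\qquad\alpha p\ge q>1,\qquad\alpha(p+1)\ge n .
\end{equation}

\subsection{A pointwise bound}
Let $W$ be the multiple of $\jp x^{-\beta}$ which solves $(-\Delta)^sW=W^{p_s}$.

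\begin{lemma}\label{lem:nobubble}
Let $p=p_s$. There are no sequences $y_k\in\R^n$ and $\mu_k\to\infty$ such that $z_k\coloneqq\mu_k^{\beta/2}u(y_k+\mu_k\cdot)\to W$ in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
Suppose that such sequences exist. Let
\[
L\coloneqq(-\Delta)^s-pW^{p-1},\qquad Z_0\coloneqq x\cdot\nabla W+\frac\beta2W=\frac\beta2\,\frac{1-|x|^2}{1+|x|^2}\,W,
\]
and $Z_j\coloneqq\partial_jW$ for $1\le j\le n$. Fix $0\le\chi\in C_c^\infty$ with $\chi=1$ on $B_2$. The matrix $(\int\chi Z_iZ_j)$ is invertible. By the inverse function theorem, we may change $y_k$ by $o(\mu_k)$ and $\mu_k$ by a factor $1+o(1)$ so that $w_k\coloneqq z_k-W$ satisfies
\begin{equation}\label{orth}
\int\chi w_kZ_j\,dx=0,\qquad j=0,\dots,n .
\end{equation}

\noindent\emph{Step 1: The equation for $w_k$.}
Put
\[
N_k\coloneqq z_k^p-W^p-pW^{p-1}w_k,\qquad\mathcal M_k\coloneqq\sum_{i\ge2}c_i\mu_k^{2s-2s_i}(-\Delta)^{s_i},\qquad\epsilon_k\coloneqq\mu_k^{2s-2s_2}.
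\]
By convexity, $N_k\ge0$. For smooth $\varphi$ with $\|\varphi\|_{*,\beta}<\infty$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{wk}
\int w_kL\varphi=\int N_k\varphi-\int z_k\mathcal M_k\varphi .
\end{equation}
By \eqref{mass}, $\int_{B_R}z_k\le CR^{n-\alpha}$ for $R\ge1$. So $z_k\jp x^{-n}$ is bounded in $L^1$, with uniformly small tails. Then \eqref{test} yields
\begin{equation}\label{Mk}
\Big|\int z_k\mathcal M_k\varphi\Big|\le C\epsilon_k\|\varphi\|_{*,\beta},
\end{equation}
and also
\[
\frac1{\epsilon_k}\int z_k\mathcal M_kZ_0\to c_2\int W(-\Delta)^{s_2}Z_0=c_2(s_2-s)[W]_{s_2}^2>0 .
\]
The equality comes from differentiating $[t^{\beta/2}W(t\,\cdot)]_{s_2}^2=t^{2s_2-2s}[W]_{s_2}^2$ at $t=1$.

\medskip
\noindent\emph{Step 2: Testing with $Z_0$.}
Since $LZ_0=0$, \eqref{wk} gives $\int N_kZ_0\ge c\,\epsilon_k$ for large $k$. Outside $B_2$ we have $Z_0\le-cW$, and on $B_2$ we have $N_k\le Cw_k^2$. Therefore
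\begin{equation}\label{first}
\epsilon_k+\int N_kW\le C\int_{B_2}N_k\le C\int\chi w_k^2 .
\end{equation}

\noindent\emph{Step 3: The reverse inequality.}
Let $\pi\colon\R^n\to\mathbb S^n$ be the inverse stereographic projection. Conformal covariance (see \cite{DdPS}) gives
\[
L(W\,\Phi\circ\pi)=c\,W^p\,\big((P-\Lambda_1)\Phi\big)\circ\pi ,
\]
where $P$ multiplies the spherical harmonics of degree $l$ by the strictly increasing numbers $\Lambda_l=\Gamma(l+\frac n2+s)/\Gamma(l+\frac n2-s)$. The functions $Z_j/W$ span the harmonics of degree one, and the volume element of the sphere is a multiple of $W^{p+1}dx$.

By \eqref{orth}, $\chi w_k/W^p$ defines a smooth function on $\mathbb S^n$ which is orthogonal to the harmonics of degree one. It tends to $0$ in every Sobolev norm. Inverting $P-\Lambda_1$, we find smooth $\Phi_k\to0$ in $C^2(\mathbb S^n)$ such that $\varphi_k\coloneqq W\,\Phi_k\circ\pi$ solves $L\varphi_k=\chi w_k$. Since $|D^j\pi|\le C\jp x^{-1-j}$ for $j=1,2$, we have $\|\varphi_k\|_{*,\beta}\to0$. Now \eqref{wk} and \eqref{Mk} give
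\[
\int\chi w_k^2\le o(1)\Big(\epsilon_k+\int N_kW\Big).
\]
The last bracket is positive and finite, so this contradicts \eqref{first}.
\end{proof}

\begin{proposition}\label{prop:point}
There are a nonempty set $Y\subset\R^n$, whose points are at mutual distance at least $1$, and constants $c,C>0$ such that
\[
u\ge c\quad\text{on }\bigcup_{y\in Y}B_1(y),\qquad u\le Cd^{-\alpha}\quad\text{in }\R^n,
\]
where $d(x)\coloneqq1+\dist(x,Y)$.
\end{proposition}

\begin{proof}
Suppose that $u$ is unbounded. We apply the doubling lemma with $M=u^{(p-1)/(2s_m)}$ and $\Sigma=\emptyset$. It gives points $y_k$ with $\mu_k\coloneqq1/M(y_k)\to0$ to which Lemma~\ref{lem:compact} applies with $i=m$. Since $p<p_{s_m}$, the limit contradicts the classification. So $u$ is bounded.

Let $\Sigma_k=\{u\ge1/k\}$, which is nonempty for large $k$, and let $M=u^{1/\alpha}$. Suppose that $M\dist(\cdot,\Sigma_k)$ is unbounded for all large $k$. The doubling lemma gives $y_k\notin\Sigma_k$ such that, with $\mu_k\coloneqq1/M(y_k)$, we have $M\le2M(y_k)$ in $B_{k\mu_k}(y_k)$. Since $u(y_k)<1/k$, we have $\mu_k\to\infty$, and Lemma~\ref{lem:compact} applies with $i=1$. By the classification, $p=p_s$ and the limit is $W$ up to a translation and a dilation. This contradicts Lemma~\ref{lem:nobubble}.

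Hence $u\le C\min\{1,\dist(\cdot,\Sigma_k)^{-\alpha}\}$ for some $k$ with $\Sigma_k\ne\emptyset$. Let $Y$ be a maximal $1$-separated subset of $\Sigma_k$. The upper bound follows. By uniform continuity, $u\ge1/(2k)$ on balls of a fixed radius centered on $Y$, and then $u=G*f$ gives the lower bound.
\end{proof}

\subsection{An inequality for intervals along rays}
We start with a one-dimensional lemma. For a translation invariant kernel it says that two intervals attract each other in the order of their midpoints.

\begin{lemma}\label{lem:pair}
Let $K(t,t')=k(\sigma,h)$ be $C^1$, where $\sigma=\frac{t+t'}2$ and $h=t-t'$. Assume that $k$ is even in $h$ and nonincreasing in $|h|$. Assume also that $|\partial_\sigma k|\le M(\sigma,h)$, where $M$ is even in $h$ and nonincreasing in $\sigma$ and in $|h|$. If $I,J$ are bounded intervals with midpoints $t_I\le t_J$, then
\[
\iint_{I\times J}\partial_tK\,dt\,dt'\ge-3\iint_{I\times J}M\,dt\,dt' .
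\]
\end{lemma}

\begin{proof}
Let $P,Q$ be intervals with midpoints $t_P,t_Q$ and half-lengths $\ell\le L$. Put $e=t_Q-t_P$ and $D(P,Q)=-\iint_{P\times Q}\partial_{t'}K$. We claim that
\begin{equation}\label{claim}
\pm D(P,Q)\ge-2\iint_{P\times Q}M\qquad\text{if }\pm e\ge0 .
\end{equation}
We have
\[
D(P,Q)=\int_{-\ell}^\ell\big[K(t_P-\omega,t_Q-L)-K(t_P+\omega,t_Q+L)\big]d\omega .
\]
Let $(\sigma_1,h_1)$ and $(\sigma_2,h_2)$ be the coordinates of these two points. Then
\[
\sigma_2=\sigma_1+L+\omega,\qquad h_1=(L-\omega)-e,\qquad h_2=-(L-\omega)-e .
\]
The larger of $|h_1|,|h_2|$ is $h_*\coloneqq L-\omega+|e|$. It equals $|h_2|$ if $e\ge0$ and $|h_1|$ if $e\le0$. By monotonicity in $|h|$,
\[
\pm\big[k(\sigma_1,h_1)-k(\sigma_2,h_2)\big]\ge\pm\big[k(\sigma_1,h_*)-k(\sigma_2,h_*)\big]\ge-\int_0^{L+\omega}M(\sigma_1+y,h_*)\,dy .
\]
We now assign a point of $P\times Q$ to each pair $(\omega,y)$.
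\begin{itemize}
\item If $0<y<\ell+\omega$, take $(t_P-\omega+y,\,t_Q-L+y)$. Its coordinates are $(\sigma_1+y,h_1)$.
\item If $y=\ell+\omega+y'$ with $0<y'<L-\ell$, take $(t_P-\omega,\,t_Q-L+y')$. Its coordinates are $(\sigma_1+y'/2,h_1-y')$.
\end{itemize}
In both cases the point satisfies $\sigma\le\sigma_1+y$ and $|h|\le h_*$. So the value of $M$ there is at least $M(\sigma_1+y,h_*)$. Both assignments are affine and preserve area, which proves \eqref{claim}.

If $|I|\le|J|$, we write $\iint_{I\times J}\partial_tK=D(I,J)+\iint_{I\times J}\partial_\sigma k$. If $|I|>|J|$, the symmetry of $K$ gives $\iint_{I\times J}\partial_tK=-D(J,I)$. In either case \eqref{claim} gives the result.
\end{proof}

Fix a center $x_0\in\R^n$ and a radius $\rho>0$. Let $x=x_0+r\theta$ with $r>0$ and $\theta\in\mathbb S^{n-1}$, and let $0<\lambda<f(x)$. We denote by $(r_-,r_+)$ the component containing $r$ of
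\[
\{r'>0\colon(r'/r)^qf(x_0+r'\theta)>\lambda\}.
\]
Here $0<r_-<r<r_+\le\infty$. The endpoints are semicontinuous, hence measurable, functions of $(x_0,x,\lambda)$. We split $f$ by setting
\begin{equation}\label{split}
\fin(x)\coloneqq\big|\{\lambda\in(0,f(x))\colon r_-r_+<\rho^2\}\big|,\qquad\fout\coloneqq f-\fin .
\end{equation}

\begin{proposition}\label{prop:key}
We have $\fin\in L^1\cap L^\infty$ and, with $C$ independent of $x_0$ and $\rho$,
\[
\HH(\fin)\le C\iint\frac{\fin(x)\fout(y)}{|x-y|^{\beta+\gamma}}\,dx\,dy .
\]
\end{proposition}

\begin{proof}
We may take $x_0=0$. Put $t_0=\log\rho$ and
\[
v(t,\theta)=e^{\beta t/2}u(e^t\theta),\qquad F(t,\theta)=e^{qt}f(e^t\theta).
\]
For $x=e^t\theta$ and $y=e^{t'}\theta'$ we have $|x-y|=e^\sigma\varrho$, where $\varrho=(2\cosh h-2\theta\cdot\theta')^{1/2}$. The equation $u=G*f$ becomes
\[
v(t,\theta)=\iint K\,F(t',\theta')\,dt'd\theta',\qquad K=e^{\beta\sigma}G(e^\sigma\varrho).
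\]
Moreover, by \eqref{H},
\begin{equation}\label{dK}
(\partial_t+\partial_{t'})K=e^{\beta\sigma}H(x-y),\qquad|e^{\beta\sigma}H(x-y)|\le M\coloneqq Ce^{-\gamma\sigma}\varrho^{-\beta-\gamma}.
\end{equation}
So Lemma~\ref{lem:pair} applies whenever $\theta\ne\theta'$.

Consider the triples $(\theta,\lambda,I)$, where $\lambda>0$ and $I=(a,b)$ is a component of $\{t\colon F(t,\theta)>\lambda\}$. We denote a triple simply by $I$, and we write $\int d\nu$ for $\iint d\theta\,d\lambda\sum_I$. Let $\mathcal A$ be the set of triples with $a+b<2t_0$, and let $\mathcal B$ be its complement. For fixed $\theta$, summing $\mathbf 1_I(t)$ over $\mathcal A$ and integrating in $\lambda$ gives $e^{qt}\fin(e^t\theta)$. In the same way $\mathcal B$ gives $e^{qt}\fout(e^t\theta)$.

\medskip
\noindent\emph{Step 1: Convergence.}
In this step the constants may depend on $u$ and $\rho$. Since $u$ is bounded, each $I\in\mathcal A$ satisfies
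\[
\lambda=F(a,\theta)\le Ce^{qa}\le Ce^{-qb}.
\]
Hence $\fin\le C\jp x^{-n-2s}$. We also claim that
\begin{equation}\label{finite}
\int_{\mathcal A}\big(v(a,\theta)+v(b,\theta)\big)\,d\nu<\infty .
\end{equation}
By the area formula, the endpoints in $(-\infty,t_0]$ contribute at most $2\iint_{t<t_0}|\partial_tF|\,v<\infty$. If $b>t_0$, then $I$ contains $t_0$. There is at most one such interval for each $(\theta,\lambda)$, and it satisfies $\lambda\le C$ and $v(b,\theta)\le Ce^{\beta b/2}\le C\lambda^{-\beta/(2q)}$. Since $\beta<2q$, \eqref{finite} follows.

\medskip
\noindent\emph{Step 2: Summing over intervals.}
We have $F=e^{(q-p\beta/2)t}v^p$, and $q\ge p\beta/2$ because $p\le p_s$. For $I\in\mathcal A$, the equality $F(a,\theta)=F(b,\theta)$ therefore gives $v(b,\theta)\le v(a,\theta)$. Put
\[
\Pi(I,J)\coloneqq\int_J\big[K(b,t')-K(a,t')\big]dt'=\iint_{I\times J}\partial_tK .
\]
Then
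\[
v(b,\theta)-v(a,\theta)=\int\Pi(I,J)\,d\nu(J),\qquad\int|\Pi(I,J)|\,d\nu(J)\le v(a,\theta)+v(b,\theta).
\]
By \eqref{finite} we may use Fubini's theorem, and we obtain
\[
0\ge\iint_{\mathcal A\times\mathcal A}\Pi\,d\nu\,d\nu+\iint_{\mathcal A\times\mathcal B}\Pi\,d\nu\,d\nu .
\]
Pairs with $\theta=\theta'$ form a null set. On $\mathcal A\times\mathcal A$ we symmetrize, using
\[
\Pi(I,J)+\Pi(J,I)=\iint_{I\times J}(\partial_t+\partial_{t'})K .
\]
By \eqref{dK} and $e^{(q+\beta/2)t}dt\,d\theta=dx$, the first integral equals $\frac12\HH(\fin)$.

On $\mathcal A\times\mathcal B$ the midpoints are ordered, so $\Pi(I,J)\ge-3\iint_{I\times J}M$ by Lemma~\ref{lem:pair}. If $J$ is unbounded, we apply the lemma to $J\cap(-\infty,T)$ and let $T\to\infty$. Since $M=Ce^{\beta\sigma}|x-y|^{-\beta-\gamma}$, the proposition follows.
\end{proof}

\subsection{Averaging over spheres}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
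Let $Y$ and $d$ be given by Proposition~\ref{prop:point}. After a translation, $0\in Y$. Put $\mathcal N(R)\coloneqq\#(Y\cap B_R)$, so that $1\le\mathcal N(R)\le CR^n$ for $R\ge1$. We shall prove that
\begin{equation}\label{goal}
\mathcal N(R)\le CR^{-\gamma/2}\mathcal N(80R)\qquad\text{for all large }R .
\end{equation}
This implies $\mathcal N(80R)\ge80^{n+1}\mathcal N(R)$ for all large $R$, which is impossible.

We choose $x_0$ uniformly in $B_R$ and, independently, $\rho$ uniformly in $[4R,5R]$. We write $\E$ for the expectation. Constants may depend on $u$, but not on $R$.

Since $f$ is bounded, \eqref{mass} gives
\begin{equation}\label{mass2}
\int_{B_L(x)}f\le CL^{n-\alpha p}\qquad\text{for all }x\in\R^n,\ L>0 .
\end{equation}
For $0<\nu<2s$ let $V_\nu\coloneqq|\cdot|^{-\beta-\nu}*f$. Using \eqref{mass2} and $\alpha p=\alpha+2s$, we find
\begin{equation}\label{V}
\begin{gathered}
\int_{|y-x|>L}\frac{f(y)\,dy}{|x-y|^{\beta+\nu}}\le CL^{-\alpha-\nu},\\
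\int_{B_L}V_\nu\le CL^{n-\alpha-\nu},\qquad V_\nu\le Cd^{-\alpha-\nu}.
\end{gathered}
\end{equation}
For the last bound, take $L=d(x)/2$ in the first one and note that $f\le Cd(x)^{-\alpha p}$ on $B_L(x)$.

\medskip
\noindent\emph{Step 1: Long intervals are rare.}
Let $\ell(x,\lambda)\coloneqq\max\{r_+-r,\,r-r_-\}$. It depends on $x_0$ but not on $\rho$. We claim that, for $|x|\le40R$ and $0<L\le R$,
\begin{equation}\label{rare}
\E\big|\{\lambda\in(0,f(x))\colon\ell(x,\lambda)>L\}\big|\le C\min\{d(x)^{-\alpha p},L^{-\alpha p}\}.
\end{equation}
The first bound is just $f\le Cd^{-\alpha p}$. For the second, $\ell>L$ implies
\[
\lambda\le\Big(1+\frac Rr\Big)^q\,\frac2L\int_{L/2}^L\big[f(x+h\theta)+f(x-h\theta)\big]dh .
\]
We average over $x_0=x-r\theta$ in polar coordinates centered at $x$. Since $q<n$, we have $R^{-n}\int_0^{41R}(1+R/r)^qr^{n-1}dr\le C$. So the expectation is at most $CL^{-n}\int_{B_L(x)}f$, and \eqref{mass2} proves \eqref{rare}.

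Multiplying \eqref{rare} by $L^{\gamma/2-1}$ and integrating in $L$, we get
\begin{equation}\label{moment}
\E\int_0^{f(x)}\min\{\ell(x,\lambda),R\}^{\gamma/2}d\lambda\le Cd(x)^{\gamma/2-\alpha p},\qquad|x|\le40R .
\end{equation}

\noindent\emph{Step 2: The lower bound $\E\,\HH(\fin)\ge c\,\mathcal N(R)$.}
Let $\bar f\coloneqq\E\fin$, so that $0\le\bar f\le f$. If $|x|<2R$ and $r_-r_+\ge\rho^2$, then $r<3R$ and $r_+\ge4R$, so $\ell>R$. By \eqref{rare},
\[
\bar f\ge f-CR^{-\alpha p}\quad\text{on }B_{2R}.
\]
Let $\Gamma_t$ be the heat kernel. By the lower bound in Proposition~\ref{prop:point}, there is $c_0>0$ such that, for large $R$,
\[
\Gamma_1*\bar f\ge2c_0\quad\text{on }B_{1/2}(y),\qquad y\in Y\cap B_R .
\]
These balls are disjoint. By \eqref{mass2} we can fix $T$, independent of $R$, with $\Gamma_T*f\le CT^{-\alpha p/2}\le c_0$ in $\R^n$. Hence
\[
\|(\Gamma_1-\Gamma_T)*\bar f\|_{L^2}^2\ge c\,\mathcal N(R).
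\]
On the other hand $(e^{-|\xi|^2}-e^{-T|\xi|^2})^2\le C\widehat H(\xi)$. Indeed, the left-hand side is $O(|\xi|^4)$ at the origin and decays exponentially, while $\widehat H>0$ behaves like $|\xi|^{2s_2-4s}$ at the origin and like $|\xi|^{-2s_m}$ at infinity. Jensen's inequality and \eqref{planch} now give
\[
c\,\mathcal N(R)\le\E\|(\Gamma_1-\Gamma_T)*\fin\|_{L^2}^2\le C\,\E\,\HH(\fin).
\]

\noindent\emph{Step 3: The upper bound.}
We estimate
\[
\iint\frac{\E[\fin(x)\fout(y)]}{|x-y|^{\beta+\gamma}}\,dx\,dy
\]
in three regions which cover $\R^n\times\R^n$.

\smallskip
(i) \emph{$|x|>20R$.} Here $r>19R$, and $r_-r_+<\rho^2$ forces $r_-<2R$. So $2R\in(r_-,r_+)$, and therefore
\[
\fin(x)\le(2R/r)^qf(x_0+2R\theta).
\]
For fixed $x$, the map $x_0=x-r\theta\mapsto x-(r-2R)\theta=x_0+2R\theta$ is injective from $B_R$ into $B_{3R}$. Its Jacobian is at least $(17/19)^{n-1}$. By \eqref{mass2} and \eqref{expo},
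\[
\E\fin(x)\le CR^{q-\alpha p}|x|^{-q}\le C|x|^{-q}.
\]
Summing over dyadic annuli with \eqref{V}, and using $n-q=\beta/2\le\alpha$, this region contributes at most
\[
C\int_{|x|>20R}|x|^{-q}V_\gamma\,dx\le CR^{n-q-\alpha-\gamma}\le CR^{-\gamma}.
\]

(ii) \emph{$|x|\le20R$ and $|y|>40R$.} By \eqref{mass2}, \eqref{V} and \eqref{expo}, the contribution is at most $CR^{n-\alpha p}R^{-\alpha-\gamma}\le CR^{-\gamma}$.

\smallskip
(iii) \emph{$|x|,|y|\le40R$.} Fix $x_0$ and levels $\lambda<f(x)$, $\lambda'<f(y)$. Put $\ell=\ell(x,\lambda)$ and $\ell'=\ell(y,\lambda')$. If $\lambda$ is counted in $\fin(x)$ and $\lambda'$ in $\fout(y)$, then
\[
|x-x_0|-\ell\le\rho\le|y-x_0|+\ell' .
\]
The probability of this event in $\rho$ is at most
\[
\min\Big\{1,\frac{|x-y|+\ell+\ell'}R\Big\}\le\frac{|x-y|^{\gamma/2}+\min\{\ell,R\}^{\gamma/2}+\min\{\ell',R\}^{\gamma/2}}{R^{\gamma/2}} .
\]
We integrate in $\lambda,\lambda'$, average over $x_0$ and use \eqref{moment}. By \eqref{V} and \eqref{expo}, the contribution of this region is at most
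\[
CR^{-\gamma/2}\int_{B_{40R}}\big(fV_{\gamma/2}+d^{\gamma/2-\alpha p}V_\gamma\big)dx\le CR^{-\gamma/2}\int_{B_{40R}}d^{-n-\gamma/2}dx .
\]
Since $0\in Y$, a point of $Y$ nearest to $x\in B_{40R}$ lies in $B_{80R}$. So the last integral is at most $C\mathcal N(80R)$.

\medskip
As $\mathcal N(80R)\ge1$, the three regions together contribute at most $CR^{-\gamma/2}\mathcal N(80R)$. Proposition~\ref{prop:key} and Step 2 now give \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:conc}}\label{sec:conc}

Here $\LL=-\Delta+(-\Delta)^s$. We drop the index $\varepsilon$ and write $f=n(n-2)u^p$ and $\tau=\delta^{2(1-s)}$. The results of Sections~\ref{sec:setting} and~\ref{sec:exist} apply after multiplying $u$ by a constant.

\medskip
\noindent\emph{Step 1: Boundedness and the Pohozaev identity.}
Testing the equation with $G*\zeta$, for $\zeta\in C_c^\infty$, gives $u=G*f$. By monotonicity, $u\le C|x|^{-(n-2)/2}$. Since $f\in L^{(p+1)/p}$, the potential of $f\mathbf 1_{\{|y|>1\}}$ is bounded.

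As $G\le C|x|^{2-n}$, a bound $u\le C|x|^{-\nu}$ in $B_1$ with $\nu\le\frac{n-2}2$ improves to any nonnegative exponent larger than $p\nu-2$. Because $(p-1)\frac{n-2}2<2$, finitely many steps show that $u$ is bounded. Hence it is smooth.

Let $E\coloneqq\|\nabla u\|_{L^2}^2+[u]_s^2=\int fu=\GG(f)$. By \eqref{H}, $\HH(f)=2(1-s)\|\nabla u\|_{L^2}^2$. The equality case of Lemma~\ref{lem:poho} then reads
\begin{equation}\label{P}
[u]_s^2=\frac{(n-2)\,\varepsilon}{2(1-s)(p+1)}\,E .
\end{equation}

\noindent\emph{Step 2: Convergence of the profile.}
For every $L>0$ we have $\Psi^{-1}\le(1+L^{2-2s})|\xi|^{2s}\Psi^{-2}+L^{-2}$. Therefore
\[
E\le(1+L^{2-2s})[u]_s^2+L^{-2}\|f\|_{L^2}^2,\qquad\text{while}\quad\|f\|_{L^2}^2\le n(n-2)\delta^{-2}E .
\]
Taking $L^2=2n(n-2)\delta^{-2}$ and using \eqref{P}, we get $1\le C\varepsilon(1+\delta^{2s-2})$. So $\delta\to0$. Since $z\le z(0)=1$, Lemma~\ref{lem:compact} and the classification give $z\to U$ locally uniformly.

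The function $z$ solves $-\Delta z+\tau(-\Delta)^sz=n(n-2)z^p$, and
\[
E'\coloneqq\|\nabla z\|_{L^2}^2+\tau[z]_s^2=n(n-2)\int z^{p+1}=\delta^{\frac{(n-2)\varepsilon}{p-1}}E\le E .
\]
By Fatou's lemma, $\liminf E'\ge E_0\coloneqq n(n-2)\int U^{2^*}=\|\nabla U\|_{L^2}^2$.

Next we test $S_\varepsilon$ with a fixed function in $C_c^\infty$, let $\varepsilon\to0$, and then concentrate that function. This shows that $\limsup S_\varepsilon$ is at most the Sobolev constant, which $U$ attains. Since $E=(n(n-2))^{-\frac2{p-1}}S_\varepsilon^{\frac{p+1}{p-1}}$, it follows that $\limsup E\le E_0$.

Thus $E$ and $E'$ both tend to $E_0$. Consequently $\delta^\varepsilon\to1$ and $\nabla z\to\nabla U$ in $L^2$. Moreover \eqref{P} becomes
\begin{equation}\label{balance}
\frac{\tau[z]_s^2}\varepsilon\to\frac{(n-2)^3}{4(1-s)}\int U^{2^*}dx .
\end{equation}

\noindent\emph{Step 3: Uniform decay.}
Let $\eta>0$. Monotonicity and the convergence $z\to U$ in $L^{2^*}$ give $R_0$ such that $z\le\eta|x|^{-(n-2)/2}$ for $|x|\ge R_0$ and small $\varepsilon$. Monotonicity, the fractional Sobolev inequality and \eqref{balance} give
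\[
z\le C[z]_s|x|^{-\beta/2}\le C\sqrt\varepsilon\,(\delta|x|)^{s-1}|x|^{-(n-2)/2}.
\]
We use the first bound for $|x|\le1/\delta$ and the second for $|x|\ge1/\delta$. For small $\varepsilon$ and $|x|\ge R_0$ this yields
\[
|x|^2z^{p-1}\le\eta^{p-1}\delta^{-(n-2)\varepsilon/2}\le2\eta^{p-1}.
\]
The Green function of $-\Delta+\tau(-\Delta)^s$ is $\delta^{n-2}G(\delta x)\le C|x|^{2-n}$. So for every $\eta'>0$ and all small $\varepsilon$,
\[
z\le C_{\eta'}U+\eta'\,\mathcal Tz,\qquad\mathcal Tg\coloneqq|\cdot|^{2-n}*(\jp\cdot^{-2}g).
\]
For $0<\nu<n-2$ we have $\mathcal T\jp\cdot^{-\nu}\le C_\nu\jp\cdot^{-\nu}$. Fix $\nu<n-2$ with $\frac{n+2}{n-2}\,\nu>n+1$, and choose $\eta'$ so that $\eta'C_\nu<\frac12$ and $\eta'C_{(n-2)/2}<\frac12$.

We iterate the inequality for $z$. The remainder $(\eta'\mathcal T)^jz$ tends to $0$, because $z\le C\jp x^{-(n-2)/2}$. Hence $z\le C\jp x^{-\nu}$ uniformly in $\varepsilon$. Then $z^p\le C\jp x^{-n-1}$, and one more convolution gives $z\le CU$.

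\medskip
\noindent\emph{Step 4: The rate.}
By Step 3, $g\coloneqq n(n-2)z^p\to-\Delta U$ in $L^1\cap L^2$. So $\widehat g$ converges uniformly and in $L^2$. We have
\begin{equation}\label{four}
\tau[z]_s^2=(2\pi)^{-n}\int\frac{\tau|\xi|^{2s}|\widehat g(\xi)|^2}{(|\xi|^2+\tau|\xi|^{2s})^2}\,d\xi .
\end{equation}
If $n+2s>4$, then $|\xi|^{2s-4}$ is locally integrable and $[z]_s\to[U]_s$. With \eqref{balance}, this is the first case of the theorem.

Now let $n=3$ and $s\le\frac12$. Then $\widehat g(0)\to4\pi$ and $\int U^6=\pi^2/4$. Fix a small $\xi_0>0$. The region $|\xi|>\xi_0$ contributes $O(\tau)$ to \eqref{four}. In the region $|\xi|<\xi_0$, replacing $\widehat g$ by $4\pi$ causes a relative error which is small with $\xi_0$ and $\varepsilon$. After this replacement, the substitution $|\xi|=\delta r$ gives
\[
8\delta\int_0^{\xi_0/\delta}\frac{r^{2-2s}}{(1+r^{2-2s})^2}\,dr .
\]
If $s=\frac12$, this integral is asymptotic to $|\log\delta|$, and $\tau=\delta$. If $s<\frac12$, it converges to $\pi\big/\big((2-2s)^2\sin\frac\pi{2-2s}\big)$, and $\tau=o(\delta)$. We let $\varepsilon\to0$ and then $\xi_0\to0$. By \eqref{balance}, $\tau[z]_s^2/\varepsilon\to\frac{\pi^2}{16(1-s)}$, and the two remaining cases follow. \qed

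\end{document}
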